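# Exact propagator and maximal response of two harmonically trapped bosons after an interaction quench

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two harmonically trapped bosons after an arbitrary quench of their contact interaction. For isotropic traps in one, two and three dimensions we sum the infinite expansion over the postquench eigenstates. The real-time propagator becomes one exponentially convergent integral plus at most one discrete term. In two dimensions the contact amplitude is analytic except at multiples of half the trap period, where it has logarithmic cusps. For every harmonic trap and all but countably many postquench couplings, we prove that the levels are rationally independent and obtain the infimum of the fidelity over all times in closed form. In the isotropic two-dimensional trap this infimum vanishes on a single window of couplings. Finally, we prove that the bound state is the most strongly perturbed initial state for all quenches between repulsive couplings, and show that this rule fails for attractive ones.

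## I. Introduction

Feshbach resonances allow the interaction of ultracold atoms to be changed almost instantaneously [1], and the motion of a single trapped pair can be followed in the laboratory [2]. Two atoms with a contact interaction in a harmonic trap, whose stationary states are known exactly [3], are therefore a standard benchmark for nonequilibrium few-body physics [4].

Bougas, Mistakidis and Schmelcher [5] treated the interaction quench of this system in two dimensions (2D). They derived the overlaps between pre- and postquench eigenstates in closed form and evaluated the truncated eigenstate expansion numerically. They concluded that the bound state is perturbed more than any other initial state, that higher excited states are perturbed less, and that the ground state responds most to quenches ending near zero interaction. Similar expansions have been used in one dimension [6], in anisotropic 2D traps [7] and in three dimensions [8].

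To our knowledge, these expansions have been summed only for vanishing or resonant postquench interactions, where the spectrum is equidistant [8–10]. Integral representations at finite coupling are known without a trap [11–13]. The long-time statistics of the fidelity are usually obtained by assuming rationally independent energies [14].

Here we sum the expansion at arbitrary coupling in all three dimensions [Eqs. (9)–(13)]. We then prove rational independence for all but countably many couplings, which gives the largest departure from the initial state exactly [Eq. (16)]. With this formula the numerical conclusions of Ref. [5] can be tested for all initial eigenstates at once. Some become theorems and others need correction.

Section II introduces the model. Section III contains the summation and the dynamics of the contact. The dynamical response is determined in Sec. IV and its dependence on the initial state in Sec. V. Section VI concludes.

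## II. Theoretical framework

### A. Setup and stationary states

We use oscillator units and consider the relative motion in $d\le3$ dimensions. Energies are written as $E=E_*+2\nu$, with $E_*$ the zero-point energy. In each noninteracting eigenspace at most one state $\varphi_k$ feels the contact, and we work in the span of these states. Let $0=\epsilon_0<\epsilon_1<\dots$ be their values of $\nu$, and let $w_k=|\varphi_k(0)/\varphi_0(0)|^2$, so that $\sum_kw_k=\infty$.

We use the following standard description of a point interaction [3,15]. Define

$$G_z=\sum_k\frac{\sqrt{w_k}\,\varphi_k}{\epsilon_k-z},\qquad N(z)=\sum_k\frac{w_k}{(\epsilon_k-z)^2}=-m'(z). \tag{1}$$

The meromorphic function $m$ satisfies $\operatorname{Im}m(z)\operatorname{Im}z<0$ off the real axis. The levels at coupling $g$ are the roots of $m(\nu)=1/g$, and the states $\Psi_\nu=G_\nu/\sqrt{N(\nu)}$ form an orthonormal basis. The case $g=0$ is the limit $\Psi_\nu\to\pm\varphi_k$ as $\nu\to\epsilon_k$.

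In an isotropic trap $E_*=d/2$, $\epsilon_k=k$ and $w_k=w(k)$, with

$$w(z)=\frac{\Gamma(z+d/2)}{\Gamma(d/2)\Gamma(z+1)},\qquad G_z(\rho)=\frac{e^{-\rho^2/2}}{\pi^{d/4}}\Gamma(-z)U(-z,d/2,\rho^2). \tag{2}$$

For $d=2$ one has $m(z)=\psi(-z)$, with $\psi$ the digamma function, and $g$ is the coupling of Ref. [5]. For $d=1,3$ one has $m(z)=-\Gamma(1-d/2)\Gamma(-z)/\Gamma(1-d/2-z)$, and $g$ is proportional to the usual coupling constant.

In any trap, a single function describes the whole spectrum. Write $m(\nu)=\cot\Theta(\nu)$ with $\Theta$ continuous and $\Theta(0)=\pi$. Then $\Theta$ is real analytic with $\Theta'=N/(1+m^2)>0$, and it increases from some $\Theta_0\in[0,\pi)$ to infinity. With $X=\Theta^{-1}$, the levels at $g=\tan\theta$, $\theta\in(\Theta_0,\Theta_0+\pi]$, are

$$\nu_j=X(\theta+j\pi),\qquad j=0,1,\dots \tag{3}$$

The function $X$ is real analytic on $(\Theta_0,\infty)$ and tends to $-\infty$ at $\Theta_0$.

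In the isotropic 2D trap with $g\ne0$ we have $\nu_0<0<\nu_1<1<\nu_2<\cdots$. We call $j=0$ the bound state and $j=1$ the ground state. This agrees with Ref. [5] except for $-0.51<g<0$, where the labels used there are larger by one.

### B. Quench protocol and observables

The system starts in the level $\mu=\mu_i$ at $g^{\rm in}\neq0$ and is quenched to $g^f\ne g^{\rm in}$, with levels $\nu_j$ and energies $E_j$. Put

$$\alpha=1/g^{\rm in},\qquad \beta=1/g^f,\qquad \Delta=\beta-\alpha .$$

Partial fractions in Eq. (1) give $\langle G_\nu|G_\mu\rangle=[m(\nu)-m(\mu)]/(\mu-\nu)$. Hence

$$P(\mu,\nu)\equiv|\langle\Psi_\nu|\Psi_\mu\rangle|^2=\frac{[m(\nu)-m(\mu)]^2}{(\mu-\nu)^2N(\mu)N(\nu)}, \tag{4}$$

which is the overlap formula of Ref. [5]. With $P_j=P(\mu,\nu_j)$, the wavefunction and the fidelity are

$$\Psi(t)=\frac{\Delta}{\sqrt{N(\mu)}}\sum_j\frac{G_{\nu_j}e^{-\mathrm iE_jt}}{(\mu-\nu_j)N(\nu_j)},\qquad F(t)=\sum_jP_je^{-\mathrm iE_jt}. \tag{5}$$

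In 2D the Tan contact obeys $\mathcal D(t)/\mathcal D(0)=|q(t)|^2$, where

$$q(t)=\Delta\sum_j\frac{e^{-\mathrm iE_jt}}{(\mu-\nu_j)N(\nu_j)} . \tag{6}$$

Reference [5] measures the response by the depth of the oscillations of $|F|$. We therefore study $F_{\min}=\inf_{t\geq0}|F(t)|$.

## III. Time evolution at arbitrary interaction strength

### A. Summation over the postquench eigenstates

In this section the trap is isotropic and $\beta$ is finite. The reflection formulas for $\Gamma$ and $\psi$ give

$$m(z)-\beta=w(z)\,[\lambda(z)+\pi\cot\pi z],\qquad 
\lambda(z)=\begin{cases}\psi(1+z)-\beta,&d=2,\\-\beta/w(z),&d=1,3.\end{cases} \tag{7}$$

For every integer $n$ we introduce

$$S(z)=e^{2\pi\mathrm iz}\,\frac{\lambda+\mathrm i\pi}{\lambda-\mathrm i\pi},\qquad W_n(z)=\frac{S^{\,n+1}}{w\,(\lambda^2+\pi^2)(1-S)} . \tag{8}$$

Physically, $S$ is the phase gained in one radial oscillation and one collision, and $n$ counts the completed oscillations.

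Let $c\ge0$ be an integer, and let $f$ be analytic for $\operatorname{Re}z\ge c$ with $|f|\le Ce^{C\sqrt{|z|}}$. We claim that for $n\pi<\operatorname{Re}t<(n+1)\pi$ and $\operatorname{Im}t<0$,

$$\sum_{\nu_j>c}\frac{f(\nu_j)}{N(\nu_j)}e^{-2\mathrm i\nu_jt}=\int_{c-\mathrm i\infty}^{c+\mathrm i\infty}W_n(z)f(z)e^{-2\mathrm izt}\,dz. \tag{9}$$

Moreover, the integral converges exponentially and is analytic in the entire strip $n\pi<\operatorname{Re}t<(n+1)\pi$, including real times. The proof is a contour argument of Abel–Plana type. The factor $S^{n+1}$, which equals one on the spectrum, makes it work at real times.

*Bounds.* For $\operatorname{Re}\zeta\ge1/2$ and $y=\operatorname{Im}\zeta$,

$$|\operatorname{Im}\psi(\zeta)|\le\sum_{k\ge0}\frac{|y|}{(k+1/2)^2+y^2}\le\frac\pi2 .$$

This implies $|\lambda\pm\mathrm i\pi|\ge\pi/2$ for $\operatorname{Re}z\ge0$. For $d=2$ the implication is immediate. For $d=1,3$ we have $\arg w=\operatorname{Im}\int_1^{d/2}\psi(z+a)\,da$, so $\lambda$ lies within an angle $\pi/4$ of the real axis.

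Consequently $\frac15e^{-2\pi y}\le|S|\le5e^{-2\pi y}$, where now $y=\operatorname{Im}z$. Thus $|wW_n|\le Ce^{-2\pi(n+1)y}$ for $y\ge1$, and $|wW_n|\le Ce^{-2\pi ny}$ for $y\le-1$. Since $1/w$ grows at most polynomially, for $|y|\ge1$ the integrand is bounded by

$$C\exp\left[C\sqrt{|z|}-2|y|\operatorname{dist}(\operatorname{Re}t,\pi\mathbb Z)+2\operatorname{Re}z\operatorname{Im}t\right]. \tag{10}$$

This proves the convergence and analyticity of the integral.

*Poles.* Equation (7) yields

$$1-S=\frac{(1-e^{2\pi\mathrm iz})(m-\beta)}{w(\lambda-\mathrm i\pi)} .$$

At the integers $S\ne1$ by Eq. (8), so the only poles of $W_n$ are the levels $\nu_j$. There $1-e^{2\pi\mathrm iz}=2\pi\mathrm i/(\lambda+\mathrm i\pi)$ and $m'=-N$. The residue of $W_n$ is therefore $-1/[2\pi\mathrm iN(\nu_j)]$.

*Contour.* As $\operatorname{Re}z\to\infty$ with $|y|\le1$, $\lambda$ tends either to infinity or to zero. Choose lines $\operatorname{Re}z=R$, with $R$ a half-integer in the first case and an integer in the second. On them $S\to-e^{-2\pi y}$, so the bound (10) also holds for $|y|\le1$. For $\operatorname{Im}t<0$ the integral over such a line vanishes as $R\to\infty$. The residue theorem now gives Eq. (9).

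### B. Propagator, wavefunction and fidelity

The function $G_z$ has poles at the integers and cannot be inserted into Eq. (9). We replace it by an entire function $u(z,\rho)$ that coincides with it on the spectrum. It is obtained by substituting $\beta$ for $m(z)$ in the expansion of $U$ about the origin [16]. For $d=2$,

$$u=-\frac{e^{-\rho^2/2}}{\sqrt\pi}\sum_{k\ge0}\frac{\rho^{2k}}{(k!)^2}\left[\ln\rho^2+\beta-2\psi(1+k)-\partial_z\right](-z)_k ,$$

and for $d=1,3$, with $M$ denoting Kummer's function,

$$u=\frac{e^{-\rho^2/2}}{\pi^{d/4}}\left[\Gamma(\tfrac d2-1)\rho^{2-d}M(1-\tfrac d2-z,2-\tfrac d2,\rho^2)-\beta M(-z,\tfrac d2,\rho^2)\right].$$

The Pochhammer symbol obeys $|(a)_k|\le2^k(|a|^k+k^k)$. Together with Cauchy's estimate for $\partial_z$, this gives $|u|\le Ce^{C\sqrt{|z|}}$ locally uniformly in $\rho>0$.

For real $t\notin\pi\mathbb Z$ put $n=\lfloor t/\pi\rfloor$ and

$$\mathcal I_t[f]=e^{-\mathrm idt/2}\left[\sum_{\nu_j<c}\frac{f(\nu_j)e^{-2\mathrm i\nu_jt}}{N(\nu_j)}+\int_{c-\mathrm i\infty}^{c+\mathrm i\infty}W_nf\,e^{-2\mathrm izt}dz\right]. \tag{11}$$

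We apply Eq. (9) to the spectral sums and let $\operatorname{Im}t\to0^-$. In this limit $e^{-\mathrm iHt}$ converges strongly, and the integrals converge locally uniformly in the coordinates. The propagator of the interacting sector is therefore

$$K(\rho,\rho';t)=\mathcal I_t[u(z,\rho)\,u(z,\rho')],\qquad c=0 . \tag{12}$$

Likewise, for any integer $c\geq 0$ with $c>\mu$,

$$\Psi(\rho,t)=\frac{\Delta}{\sqrt{N(\mu)}}\,\mathcal I_t\!\left[\frac{u(z,\rho)}{\mu-z}\right],\quad F(t)=\frac{\Delta^2}{N(\mu)}\,\mathcal I_t\!\left[\frac1{(\mu-z)^2}\right],\quad q(t)=\Delta\,\mathcal I_t\!\left[\frac1{\mu-z}\right]. \tag{13}$$

The propagator requires at most one root of the postquench quantization condition. So does the complete evolution of the 2D bound state, while the ground state requires two. All these quantities are real analytic in $t$ away from $\pi\mathbb Z$.

### C. Dynamics of the contact

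We now take $d=2$ and examine the remaining times. For every integer $n$, as $\tau\to0$,

$$q(n\pi+\tau)=q(n\pi)+\frac{(-1)^n\Delta}{\ln(1/|\tau|)}+O\!\left(\frac1{\ln^2|\tau|}\right),\qquad q(0)=1. \tag{14}$$

The cusp created by the quench thus returns every half period with the same strength, although the motion is not periodic. The contact inherits it whenever $\operatorname{Re}q(n\pi)\ne0$.

To find $q(0)$, note that $1/(m-\beta)$ is a Herglotz function which vanishes as $z\to-\infty$. It therefore equals $\sum_j1/[N(\nu_j)(\nu_j-z)]$, and setting $z=\mu$ gives $q(0)=1$.

Next, Eq. (7) gives $\pi\cot\pi\nu_j=-\lambda(\nu_j)=-\ln j+O(1)$. Hence $\nu_j=j+O(1/\ln j)$ and

$$N(\nu_j)=\pi^2+\lambda(\nu_j)^2-\psi'(1+\nu_j)=\ln^2j+O(\ln j).$$

It follows that

$$(-1)^n[q(n\pi+\tau)-q(n\pi)]=\Delta\sum_ja_j(1-e^{-\mathrm iE_j\tau}),$$

$$a_j=\frac{e^{-2\pi\mathrm in\nu_j}}{(\nu_j-\mu)N(\nu_j)}=\frac{1+O(1/\ln j)}{j\ln^2j}.$$

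Split the sum at $R=1/|\tau|$. The terms $j\le R$ contribute $O(|\tau|R/\ln^2R)$, while $\sum_{j>R}a_j=1/\ln R+O(1/\ln^2R)$. In the remaining oscillating sum we may replace $a_j$ by $1/(j\ln^2j)$ and $E_j$ by $2j$, with error $O(1/\ln^2R)$. Summation by parts bounds the result by $O(1/\ln^2R)$. This proves Eq. (14).

The same estimate shows that truncating Eq. (6) after $R$ states leaves an error asymptotic to $|\Delta|/\ln R$ at the times $n\pi$. A truncated expansion therefore converges extremely slowly there.

The fidelity decays anomalously as well:

$$1-|F(t)|^2\sim\frac{2\pi\Delta^2}{N(\mu)}\,\frac{|t|}{\ln^2|t|},\qquad t\to0. \tag{15}$$

Indeed, $P_j\sim\Delta^2/[N(\mu)j^2\ln^2j]$, a tail familiar from 2D radio-frequency spectra [17]. Since $\sum_jP_j|E_j|<\infty$, we have $1-|F|^2=2\sum_jP_j(1-\cos E_jt)+O(t^2)$. The terms with $\varepsilon\le j|t|\le1/\varepsilon$ form a Riemann sum, and the others contribute $O(\varepsilon|t|/\ln^2|t|)$. Letting $\varepsilon\to0$ and using $\int_0^\infty(1-\cos2\xi)\xi^{-2}d\xi=\pi$ gives Eq. (15).

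## IV. Dynamical response

### A. Minimum and average of the fidelity

The trap may now be anisotropic. We show that there is a countable set of *exceptional* values of $g^f$, depending only on the trap, outside of which the $\nu_j$ are rationally independent. For every nonexceptional coupling and every initial eigenstate,

$$F_{\min}=\max(0,\,2p-1),\qquad p=\max_jP_j , \tag{16}$$

and the long-time average is

$$\overline{|F|}=\int_0^\infty\frac{d\xi}{\xi^2}\Big[1-\prod_jJ_0(P_j\xi)\Big]. \tag{17}$$

At exceptional couplings the right-hand side of Eq. (16) remains a lower bound.

Analyticity is a standard route to generic nonresonance [18]. Here we combine it with the level anholonomy of point interactions [19], expressed by Eq. (3). Consider a finite integer relation $\sum_{j\ge j_0}k_j\nu_j=0$ with $k_{j_0}\ne0$. Its left-hand side $\sum_jk_jX(\theta+j\pi)$ is real analytic on the whole half-line $\theta>\Theta_0-j_0\pi$. At the endpoint the first term diverges and the others stay finite. The function is thus not identically zero and has countably many zeros. There are countably many relations, so the exceptional set is countable.

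Outside this set, the Kronecker–Weyl theorem makes any finite collection of the phases $2\nu_jt$ equidistributed on the torus. Since $\sum_jP_j=1$, the tail of the series is uniformly small. The infimum and the average of $|F|$ are therefore those of $|\sum_jP_je^{\mathrm i\phi_j}|$ over independent phases.

The triangle inequality always gives $|F|\ge2p-1$. For $p>1/2$ this value is reached by opposing the largest term to all others. For $p\le1/2$, take the first index at which the partial sum of the $P_j$ exceeds $1/2$. The earlier terms, this term and the later terms form three groups, each of weight at most $1/2$. They close a triangle, which proves Eq. (16). Equation (17) follows from $r=\int_0^\infty[1-J_0(r\xi)]\xi^{-2}d\xi$ and the addition theorem for $J_0$.

### B. Dependence on the postquench interaction

Write $\mu=X(\vartheta)$ and $g^f=\tan(\vartheta+s)$. As $s$ runs from $0$ to $\pi$, $g^f$ takes every value, including $0$ and $\infty$, and returns to $g^{\rm in}$. Define $Q(\sigma)=P(\mu,X(\vartheta+\sigma))$, and set $Q=0$ for $\vartheta+\sigma\le\Theta_0$. The weights $P_j$ are then the numbers $Q(s+k\pi)$, $k\in\mathbb Z$. The function $Q$ is continuous, because $\sum_kw_k=\infty$ forces $\Psi_\nu\to0$ weakly as $\nu\to-\infty$.

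*In every trap and for every initial eigenstate, $p<1/2$ on some interval of postquench couplings.* To see this, consider the closed sets $A_k=\{s\in[0,\pi]:Q(s+k\pi)\ge1/2\}$. They are disjoint, since for $0<s<\pi$ infinitely many weights are positive by Eq. (4). Only finitely many are nonempty, since $\sum_kQ(s+k\pi)=1$ converges uniformly by Dini's theorem. As $0\in A_0$ and $\pi\in A_{-1}$, they cannot cover the connected set $[0,\pi]$.

On such an interval $\overline{|F|^2}=\sum_jP_j^2<1/2$. The reduction of the response with anisotropy reported in Ref. [7] therefore never suppresses it for all couplings.

*In the isotropic 2D trap there is exactly one such window.* More precisely, there are $0<s_1<s_2<\pi$ such that, for nonexceptional couplings,

$$F_{\min}=\begin{cases}2Q(s)-1,&0<s<s_1\quad\text{(strictly decreasing)},\\0,&s_1\le s\le s_2,\\2Q(s-\pi)-1,&s_2<s<\pi\quad\text{(strictly increasing)}.\end{cases} \tag{18}$$

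The edges are fixed by $Q(s_1)=Q(s_2-\pi)=1/2$. We restrict ourselves to this trap from now on.

To prove Eq. (18), expand $\Psi_\nu$ in the prequench basis. Equation (4) and normalization give

$$\frac1{P(\mu,\nu)}=1+\sum_{k\ne i}\frac{N(\mu)}{N(\mu_k)}\left(\frac{\mu-\nu}{\mu_k-\nu}\right)^2 .$$

Every term increases as $\nu$ moves away from $\mu$, until a neighboring prequench level is reached. Thus $Q(s)$ falls from $1$ to $0$ and $Q(s-\pi)$ rises from $0$ to $1$, each strictly where it is positive. Their sum is less than one for $0<s<\pi$, so $s_1<s_2$.

It remains to show that no other weight reaches $1/2$. Since $P$ is symmetric, it suffices to prove

$$P(\mu,\nu)<\tfrac12\quad\text{whenever}\quad\Theta(\nu)-\Theta(\mu)\ge\pi. \tag{19}$$

For $\nu>-1$ the reflection formula reads

$$N(\nu)=\frac{\pi^2(1-\eta_\nu)}{\sin^2\pi\nu},\qquad\eta_\nu=\frac{\sin^2\pi\nu}{\pi^2}\,\psi'(1+\nu). \tag{20}$$

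The sequences $\sin\pi\nu/[\pi(k-\nu)]$, $k\in\mathbb Z$, are unit vectors with scalar products $\operatorname{sinc}(\nu-\mu)$, where $\operatorname{sinc}r=\sin\pi r/(\pi r)$. The part with $k\ge0$ is proportional to $G_\nu$, and the part with $k<0$ has squared norm $\eta_\nu$. By the Cauchy–Schwarz inequality,

$$\left|\sqrt{(1-\eta_\mu)(1-\eta_\nu)P(\mu,\nu)}-|\operatorname{sinc}(\nu-\mu)|\right|\le\sqrt{\eta_\mu\eta_\nu}. \tag{21}$$

Since $\psi'$ decreases, $\psi'(1+\nu)/\pi^2$ is at most $1/2$, $1/6$ and $0.095$ for $\nu\ge-1/2$, $0$ and $1/2$, respectively. The same bounds hold for $\eta_\nu$. The hypothesis of (19) implies $\nu>0$. Put $r=\nu-\mu$ and distinguish three cases.

(i) Let $\mu\ge-1/2$. The identity $m(\mu+1)=m(\mu)+1/(\mu+1)$ gives $\Theta(\mu+1)\le\Theta(\mu)+\pi$, so $r\ge1$ and $\nu\ge1/2$. Then $|\operatorname{sinc}r|\le\min(1-1/r,\,1/\pi r)\le1/4$. Equation (21) yields $\sqrt P\le(0.25+0.218)/0.672<0.7$.

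(ii) Let $\mu=-x<-1/2$ and $\nu\ge1/2$. We have $m(\nu)-m(\mu)=\ell+\pi\cot\pi\nu$, with

$$\ell=\psi(1+\nu)-\psi(x)=\sum_{k\ge0}\frac{1+\nu-x}{(k+x)(k+1+\nu)} .$$

As $|1+\nu-x|\le r$, it follows that $\ell^2\le r^2\psi'(x)\psi'(1+\nu)$. Also $(\ell+\pi\cot\pi\nu)^2\le(\ell^2+\pi^2)/\sin^2\pi\nu$. Finally, $\psi'(x)>1/x+1/(2x^2)$ gives $r^2\psi'(x)>(x+\frac12)^3/x^2\ge27/8$. Therefore

$$P\le\frac1{1-\eta_\nu}\left[\frac{\psi'(1+\nu)}{\pi^2}+\frac1{r^2\psi'(x)}\right]<\frac{0.095+8/27}{0.905}<\frac12 .$$

(iii) Let $\mu=-x<-1/2$ and $0<\nu<1/2$. The hypothesis now means $\ell+\pi\cot\pi\nu\le0$, and the cotangent is positive. Hence $|m(\nu)-m(\mu)|\le|\ell|$. The bound on $\ell$ from (ii) gives $P\le\eta_\nu/(1-\eta_\nu)\le1/5$.

This proves (19) and hence Eq. (18).

For the ground state with $|g^{\rm in}|\le1$, which includes the cases $g^{\rm in}=\pm1$ of Ref. [5], the window does not contain $g^f=0$. Indeed, $|\mu-\frac12|\le\frac1{12}$ would imply

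$$|\alpha|\le|\psi(1+\mu)|+\pi\tan(\pi/12)<0.13+0.85<1 .$$

So $\mu$ lies within $5/12$ of an integer $k$. At $g^f=0$, Eq. (20) then gives $p\ge1/[(k-\mu)^2N(\mu)]>\operatorname{sinc}^2(5/12)>1/2$. The maximal response thus occurs at nonzero coupling.

## V. Role of the initial state

### A. Overlaps from the fidelity susceptibility

We denote by $F^{(i)}_{\min}$ the minimal fidelity for the initial level $\mu_i$. To compare different $i$, follow one branch $\nu=\nu_i(\beta)$, for which $d\nu/d\beta=-1/N$. Equation (4) can be written as

$$P(\mu_i,\nu_i)=\frac{\Delta^2}{\phi(\beta)^2},\qquad\phi=(\mu-\nu)\sqrt{N(\mu)N(\nu)} .$$

Let $\zeta_a=\sum_{k\ge0}(k-\nu)^{-a}$, so that $N=\zeta_2$ and $\partial_\nu\zeta_a=a\zeta_{a+1}$. Differentiating twice with respect to $\beta$ gives

$$\phi''=3\chi\,\phi,\qquad\phi(\alpha)=0,\quad\phi'(\alpha)=1,\qquad\chi=\frac{\zeta_2\zeta_4-\zeta_3^2}{\zeta_2^4}. \tag{22}$$

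Here $\chi=\|\partial_\beta\Psi_\nu\|^2$ is the fidelity susceptibility, and Eq. (22) is the classical linear equation attached to the Schwarzian derivative of $\nu(\beta)$. The response to infinitesimal quenches thus determines the overlap for finite ones. We now show that a single number separates the bound state from all other states:

$$3\chi<\tfrac3{20}\quad(\nu>0),\qquad 3\chi>\tfrac3{20}\quad(\nu\le-1.46). \tag{23}$$

For the first inequality, write

$$\zeta_4-\zeta_3^2/\zeta_2=\min_b\sum_{k\ge0}\left[(k-\nu)^{-2}-b(k-\nu)^{-1}\right]^2 .$$

Extending the sum to all integers increases this minimum to $\pi^4/(3\sin^2\pi\nu)$, as follows by differentiating $\sum_{k\in\mathbb Z}(k-\nu)^{-2}=\pi^2/\sin^2\pi\nu$. With Eq. (20),

$$3\chi\le\frac{\sin^4\pi\nu}{\pi^2(1-\eta_\nu)^3}.$$

For $\nu\ge5/12$, the bound $\psi'(a)<1/(a-\frac12)$ gives $\eta_\nu<0.111$ and so $3\chi<0.145$. For $0<\nu\le5/12$ we have $\sin^2\pi\nu<0.9331$ and $\eta_\nu<0.1556$, so $3\chi<0.147$.

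For the second inequality put $x=-\nu\geq1.46$. Lagrange's identity gives

$$\zeta_2\zeta_4-\zeta_3^2=\sum_{k\ge0}\frac{T(k+x)}{(k+x)^4},\qquad T(y)=\sum_{l\ge1}\frac{l^2}{(l+y)^4}=\zeta(2,y)-2y\zeta(3,y)+y^2\zeta(4,y).$$

Successive truncations of the Euler–Maclaurin series bound the Hurwitz zeta function alternately from below and above. In particular,

$$\begin{aligned}\zeta(2,y)&>\tfrac1y+\tfrac1{2y^2}+\tfrac1{6y^3}-\tfrac1{30y^5},\\ \zeta(3,y)&<\tfrac1{2y^2}+\tfrac1{2y^3}+\tfrac1{4y^4}-\tfrac1{12y^6}+\tfrac1{12y^8},\\ \zeta(4,y)&>\tfrac1{3y^3}+\tfrac1{2y^4}+\tfrac1{3y^5}-\tfrac1{6y^7}.\end{aligned} \tag{24}$$

Hence $3yT(y)>1-1/(10y^4)-1/(2y^6)>0.92$ for $y\ge1.46$. With $v=1/x<0.685$ we obtain

$$3\chi>0.92\,\frac{\zeta_5}{\zeta_2^4}>0.92\,\frac{\max(v,\frac14+\frac v2)}{(1+\frac v2+\frac{v^2}6)^4}.$$

The last fraction is nonincreasing for $v\le1$, because the logarithmic derivative of its numerator is at most $2$ and that of its denominator is at least $2$. At $v=0.685$ it exceeds $0.168$. Thus $3\chi>0.154$, which completes the proof of (23).

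The positive zero of $\psi$ is $1.4616\ldots$, so $\nu_0<-1.46$ for every repulsive coupling. Sturm comparison of Eq. (22) with $\phi''=\kappa^2\phi$, where $\kappa^2=3/20$, now yields

$$\begin{aligned}P(\mu_i,\nu_i)&>B(\Delta)&&\text{for all } i\ge1\text{ and all finite }\alpha\ne\beta,\\ P(\mu_0,\nu_0)&<B(\Delta)&&\text{for }\alpha,\beta\ge0,\end{aligned}\qquad B(\Delta)=\left(\frac{\kappa\Delta}{\sinh\kappa\Delta}\right)^2. \tag{25}$$

In particular, every initial state with $i\ge1$ obeys $|F(t)|>2B(\Delta)-1$ at all times.

### B. Quenches from repulsive interactions

For nonexceptional $g^f$ we can now establish

$$F^{(0)}_{\min}\le F^{(i)}_{\min}\qquad\text{for all }i\ge1 \tag{26}$$

whenever both couplings lie in $(0,\infty]$. If $0<g^{\rm in}\le1/4$, the same holds for $g^f$ of either sign.

Let $\alpha,\beta\ge0$ and $x=-\mu_0$. By (19), a weight of the bound state other than $P(\mu_0,\nu_0)$ can reach $1/2$ only for the level $\nu_1$, and only if $\nu_1<\mu_1$. In that case the monotonicity of $Q$ and the first line of Eq. (24) give

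$$P(\mu_0,\nu_1)<P(\mu_0,0)=\frac1{x^2\psi'(x)}<\frac12 .$$

Equations (16) and (25) then give $F^{(0)}_{\min}\le\max(0,2B-1)\le F^{(i)}_{\min}$.

Now let $\alpha\ge4$. At $\beta=0$ the weight $P(\mu_0,\nu_0)$ is below $B(4)<0.48$, and it decreases further for attractive $g^f$. All other weights are below $1/2$ by (19), so $F^{(0)}_{\min}=0$. This completes the proof of Eq. (26).

Equation (25) also settles the quenches $g=-1\leftrightarrow1$, for which Ref. [5] compared a few initial states. The weight $0.7896$ tabulated there makes the right-hand side of Eq. (16) equal to $0.579$ for the bound state. Every other eigenstate satisfies $|F(t)|>2B(2)-1>0.64$ at all times.

### C. Highly excited states and quenches from attractive interactions

For large $i$ and $|\nu-i|\le2$ we have $\eta_\nu=O(1/i)$ and $\psi(1+\nu)=\ln i+O(1/i)$. By Eq. (7), the distance from $\mu_i$ to the nearest postquench level is $\delta+O(1/i)$, where $\delta\in[0,\frac12]$ is defined by

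$$\tan\pi\delta=\frac{\pi|\Delta|}{|\pi^2+(\alpha-\ln i)(\beta-\ln i)|}. \tag{27}$$

By Eq. (21), the larger of the two adjacent weights is $\operatorname{sinc}^2\delta+O(1/i)$. All other weights are below $1/2$. Hence, uniformly in $\alpha$ and in nonexceptional $\beta$,

$$F^{(i)}_{\min}=\max(0,\,2\operatorname{sinc}^2\delta-1)+O(1/i). \tag{28}$$

At fixed couplings this gives $1-F^{(i)}_{\min}\sim2\pi^2\Delta^2/(3\ln^4i)$. Highly excited states are thus eventually protected, as suggested in Ref. [5], but only logarithmically.

The trend need not be monotonic. Fix $\alpha$, let $\beta\to+\infty$ and choose $i$ nearest to $e^\beta$. Then $\delta\to1/2$ and $\operatorname{sinc}^2\delta\to4/\pi^2<1/2$. For every sufficiently small nonexceptional $g^f>0$, this excited state therefore has $F^{(i)}_{\min}=0$.

In the same limit the bound state retains a weight tending to $1/[x^2\psi'(x)]$, where $\psi(x)=\alpha$. The function $x^2\psi'(x)=\sum_kx^2/(k+x)^2$ is increasing, and at $x=4/3$ it is less than $x+\frac12+\frac1{6x}<2$. Since $\psi(4/3)=-0.132\ldots>-1/7$, this weight exceeds $1/2$ for $\alpha\le-1/7$. *The ordering (26) therefore fails for every $-7\le g^{\rm in}<0$, once $g^f>0$ is small enough.*

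At the coupling $g^{\rm in}=-1$ of Ref. [5], even the ground state can be perturbed more than the bound state. Since $\psi(4/5)>-1$, we have $x<4/5$ and

$$x^2\psi'(x)<1+0.64\,\psi'(1.8)<1+0.64/1.3<\tfrac32 .$$

Since $m(1/2)>-1>m(5/8)$, we have $1/2<\mu_1<5/8$. Each term of $(1-\mu)^2N(\mu)$ is nonincreasing on $(0,1)$, so

$$(1-\mu_1)^2N(\mu_1)>\frac9{64}\left[\frac{\pi^2}{\sin^2(3\pi/8)}-\frac89\right]>\frac32 .$$

At $g^f=0$ the largest weight thus exceeds $2/3$ for the bound state and is below $2/3$ for the ground state. By continuity of the weights,

$$F^{(1)}_{\min}<\tfrac13<F^{(0)}_{\min} \tag{29}$$

for all nonexceptional $g^f$ close enough to zero.

## VI. Conclusions

We have summed the eigenstate expansion for two atoms in an isotropic trap at arbitrary coupling, in one, two and three dimensions. The propagator and the quench observables reduce to finitely many terms and one exponentially convergent integral. In 2D the contact amplitude has a logarithmic cusp at every multiple of half the trap period.

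For any harmonic trap, the minimal fidelity is fixed by the largest overlap, apart from countably many couplings at which this gives a lower bound. In the isotropic 2D trap it vanishes on a single window of couplings. The bound state is the most strongly perturbed state for quenches between repulsive couplings, but this rule fails on the attractive side.

Some questions remain open. We have not located the exact boundary of the region where Eq. (26) holds, and our argument does not bound the time needed to approach $F_{\min}$. Since Eq. (12) applies to arbitrary initial states, it also provides a starting point for thermal ensembles and for sequences of quenches.
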